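\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\bd}{\mathbf{d}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\relint}{relint}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

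\title{Dynkin abelianisations via leading terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Enugandla, Fang, Fourier and Steinert have shown that the degenerate simple modules attached to a Dynkin cone of a classical Lie algebra are Demazure modules of higher rank. We give a short proof of their theorem. We conjugate the standard embedding into the larger Lie algebra, and the isomorphism is then obtained by taking leading terms. The one substantial input is that Schubert varieties are defined by linear equations. We also treat the boundary of the cones, and show that in one symplectic case further equalities must be added to their definition.
\end{abstract}
\maketitle

\section{Introduction}

Let $\g=\n_+\oplus\h\oplus\n_-$ be a complex classical Lie algebra and $V(\lambda)$ a finite-dimensional simple $\g$-module. A subadditive choice $\bd$ of degrees for the negative root vectors filters both $\n_-$ and $V(\lambda)$. Passing to associated graded spaces gives a partially abelian Lie algebra $\n_-^\bd$ and a cyclic $\n_-^\bd$-module $V^\bd(\lambda)$. The closure of the highest weight orbit in $\mathbb{P}(V^\bd(\lambda))$ is a degenerate flag variety.

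When all degrees equal $1$, these are the PBW degenerate modules of \cite{FFL11a,FFL11b} and the varieties of Feigin \cite{Fei12}. In types $\tt A$ and $\tt C$, Cerulli Irelli and Lanini \cite{CL15} identified the varieties with Schubert varieties of higher rank. Together with Littelmann \cite{CLL16}, they identified the modules with Demazure modules. Partial abelianisations in type $\tt A$ were treated in \cite{CFFFR17}. Enugandla, Fang, Fourier and Steinert \cite{EFFS24} extended the picture to all classical types. To a set $\bc$ of edges of the Dynkin diagram they attach a \emph{Dynkin cone} $F^\bc$ of degree vectors, and a Lie algebra $\wt\g$ whose diagram has one new node on each of these edges. A polyhedral counterpart of their result in type $\tt B$ is given in \cite{Fou26}.

The aim of this paper is a short proof of the main theorem of \cite{EFFS24}. The precise statement is Theorem~\ref{Thm:Main}.

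\begin{thm*}
For $\bd$ in the relative interior of $F^\bc$, the $\n_-^\bd$-module $V^\bd(\lambda)$ is isomorphic to a Demazure module of $\wt\g$.
\end{thm*}

The proof in \cite{EFFS24}, which follows \cite{CLL16}, constructs surjections in both directions. The harder one starts from Joseph's presentation of Demazure modules \cite{Jos85}, and each relation is verified in $V^\bd(\lambda)$ by a type-by-type computation with differential operators.

We construct a single map. The vector $\bd$ defines a grading of $\wt\g$ and its modules. We choose a conjugate of the standard copy of $\g$ in $\wt\g$ such that the leading terms of its negative root vectors span a copy of $\n_-^\bd$. Taking leading terms then maps $V^\bd(\lambda)$ onto the Demazure module. This map is injective exactly when the Demazure module contains \emph{all} leading terms of the embedded copy of $V(\lambda)$. Since Schubert varieties are linearly defined \cite{Ram87,KR87}, it is enough to check this for fundamental weights, where it comes down to Vandermonde's identity. The argument needs no presentation of a module, no reduced decompositions, no structure constants and no monomial bases.

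The stretched diagram and the associated maps on roots and weights are those of \cite{EFFS24}. Embedding into a tensor product of fundamental modules is a device taken from \cite{CLL16}. Degenerate flag varieties have been studied through initial ideals in \cite{Fei12,FFFM19}, and the linear equations of Schubert varieties appear in that setting in \cite{BL18}. To our knowledge, the conjugated embedding and the use of linear equations in place of defining relations are new.

Our argument also applies on the boundary of the cone, which is the subject of \cite[Conjecture~3.5]{EFFS24}.

\begin{thm*}[Corollary~\ref{Cor:Schubert}]
The degenerate flag variety is a Schubert variety for every $\bd\in F^\bc$.
\end{thm*}

Both statements need one qualification. In type $\tt C_n$ with $n-1\in\bc$, the equalities listed in \cite{EFFS24} must be supplemented by \eqref{Eq:Extra} below. Without it, the theorem is false for the natural module structure (Proposition~\ref{Prop:Necessary}). The literal statement of \cite[Theorem~3.3]{EFFS24} leaves the module structure unspecified, and we obtain it without exception (Remark~\ref{Rem:Literal}).

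Section~\ref{Sec:Abelian} fixes notation, and Section~\ref{Sec:Main} describes the Dynkin cones and states the results. In Section~\ref{Sec:Reduction} we construct the map and reduce to fundamental weights, which are treated in Section~\ref{Sec:Fund}.

\section{Partial abelianisations and degenerate modules}\label{Sec:Abelian}

\subsection{Classical Lie algebras}\label{Sec:Classical}

We write $[n]=\{1,\ldots,n\}$. Let $\g$ have type $\tt A_n$, $\tt B_n$, $\tt C_n$ or $\tt D_n$, with natural module $E$. In type $\tt A_n$ we work with $\mathfrak{gl}_{n+1}$, which changes neither $\n_-$ nor the modules. Put $I=[n+1]$ in type $\tt A_n$ and $I=[n]$ otherwise.

In type $\tt A$, let $(u_i)_{i\in I}$ be a basis of $E$ and $(u_{-i})_{i\in I}$ the dual basis. Then $\g=E\otimes E^*$. In the other types, let $(u_{\pm i})_{i\in I}$ be a hyperbolic basis of $E$, completed in type $\tt B$ by a vector $u_0$ orthogonal to it. Then $\g=\Lambda^2E$ in types $\tt B,\tt D$ and $\g=S^2E$ in type $\tt C$. In all cases we write the product of two vectors as $ab$. Outside type $\tt A$ it acts on $E$ by
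\begin{equation}\label{Eq:Action}
z\longmapsto (b,z)\,a\mp(a,z)\,b,
\end{equation}
with the plus sign in type $\tt C$. The vector $u_{\pm i}$ has weight $\pm\ve_i$, and $u_0$ has weight $0$.

The set $\Phi^+$ of positive roots consists of the $\ve_i-\ve_j$ with $i<j$, together with
\begin{enumerate}
\item[-] the $\ve_i+\ve_j$ in types $\tt B,\tt C,\tt D$, where $i=j$ is allowed in type $\tt C$ only;
\item[-] the $\ve_i$ in type $\tt B$.
\end{enumerate}
The corresponding negative root vectors $f_\beta$ are $u_ju_{-i}$, $u_{-i}u_{-j}$ and $u_0u_{-i}$. Let $\Lambda^+$ be the monoid generated by the fundamental weights $\varpi_1,\ldots,\varpi_n$, where $\varpi_k=\ve_1+\ldots+\ve_k$ except for the spin weights. For $\lambda\in\Lambda^+$, fix a highest weight vector $v_\lambda\in V(\lambda)$.

\subsection{Filtrations}

Let $\bd=(d_\beta)\in\mathbb{R}^{\Phi^+}$ satisfy
\begin{equation}\label{Eq:Sub}
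d_\alpha+d_\beta\geq d_{\alpha+\beta}\qquad\text{whenever }\alpha,\beta,\alpha+\beta\in\Phi^+.
\end{equation}
Giving $f_\beta$ the degree $d_\beta$ filters $\n_-$. The associated graded Lie algebra $\n_-^\bd$ has a basis $(f_\beta^\bd)$. The bracket $[f_\alpha^\bd,f_\beta^\bd]$ is the same as in $\n_-$ when \eqref{Eq:Sub} is an equality, and is zero otherwise.

Let $V(\lambda)_{\leq m}$ be the span of the vectors $f_{\beta_1}\cdots f_{\beta_r}v_\lambda$ with $d_{\beta_1}+\ldots+d_{\beta_r}\leq m$, and define $V(\lambda)_{<m}$ likewise. Only finitely many of these vectors are non-zero, so
$$V^\bd(\lambda):=\bigoplus_{m\in\mathbb{R}}V(\lambda)_{\leq m}/V(\lambda)_{<m}$$
has the same dimension as $V(\lambda)$. It is an $\n_-^\bd$-module generated by the class $v_\lambda^\bd$ of $v_\lambda$. The \emph{degenerate flag variety} $\mathcal{F}^\bd(\lambda)$ is the closure of $\exp(\n_-^\bd)\cdot[v_\lambda^\bd]$ in $\mathbb{P}(V^\bd(\lambda))$.

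\section{Dynkin cones: main result}\label{Sec:Main}

\subsection{Coordinates on a Dynkin cone}

Fix $\bc\subseteq[n-1]$, with $\bc\subseteq[n-3]$ in type $\tt D_n$, and put $J:=\{c+1\mid c\in\bc\}$.

We say that two positive roots whose sum is a root are \emph{glued at $j$} if one of them is $\ve_i-\ve_j$ and the other contains $\ve_j$ with positive coefficient. Every pair in \eqref{Eq:Sub} is glued at a unique $j\in\{2,\ldots,n\}$, except for the pairs $\ve_i,\ve_j$ in type $\tt B$. Each such $j$ occurs.

Write $d_{i,k}:=d_{\ve_i-\ve_{k+1}}$ for $i\leq k<n$, and $d_{i,\overline{k}}:=d_{\ve_i+\ve_k}$. Let $d_{i,n}$ be the degree of $\ve_i-\ve_{n+1}$ in type $\tt A$, of $\ve_i$ in type $\tt B$, and of $\ve_i+\ve_n$ in types $\tt C,\tt D$. The \emph{Dynkin cone} $F^\bc$ of \cite[Section~3.1]{EFFS24} is defined by the following conditions, each imposed when all the roots in it exist.
\begin{enumerate}
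\item[(PA)] The inequalities \eqref{Eq:Sub} hold, with equality unless $\alpha,\beta$ are glued at an element of $J$.
\item[(DO)] For $i<j\leq k<\ell\leq n$,
\begin{equation}\label{Eq:DO}
d_{i,k}+d_{j,\ell}=d_{i,\ell}+d_{j,k}.
\end{equation}
In types $\tt B,\tt C,\tt D$ one also has $d_{i,\overline{k}}+d_{j,\ell}=d_{i,\ell}+d_{j,\overline{k}}$ for $i<j\leq k,\ell\leq n$, and $d_{i,\overline{j}}+d_{k,\overline{\ell}}=d_{i,\overline{k}}+d_{j,\overline{\ell}}=d_{i,\overline{\ell}}+d_{j,\overline{k}}$ for $i<j<k<\ell$, where $\ell$ is at most $n$, $n-1$, $n-2$ respectively.
\end{enumerate}
We call type $\tt C_n$ with $n-1\in\bc$ the \emph{exceptional case}. In this case we shall also need
\begin{equation}\label{Eq:Extra}
2d_{\ve_i+\ve_j}=d_{2\ve_i}+d_{2\ve_j}\qquad\text{for all }i<j.
\end{equation}

\begin{definition}
A vector $\bd$ is \emph{$\bc$-adapted} if there are real numbers $x_j,y_j$ ($j\in I$), with $x_j>y_j$ for $j\in J$ and $x_j=y_j$ for $j\notin J$, such that
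\begin{equation}\label{Eq:xy}
d_{\ve_i-\ve_j}=x_i-y_j,\qquad d_{\ve_i+\ve_j}=x_i+x_j,\qquad d_{\ve_i}=x_i.
\end{equation}
\end{definition}

\begin{lemma}\label{Lem:Cone}
Every $\bc$-adapted vector lies in $F^\bc$. Conversely, let $\bd\in F^\bc$, and assume \eqref{Eq:Extra} in the exceptional case. Then $\bd$ is $\bc'$-adapted for some $\bc'\subseteq\bc$, and $\bc'=\bc$ if $\bd\in\relint(F^\bc)$.
\end{lemma}

\begin{proof}
Any vector of the form \eqref{Eq:xy} satisfies (DO). For such a vector, $d_\alpha+d_\beta-d_{\alpha+\beta}$ equals $x_j-y_j$ on pairs glued at $j$, and $0$ on the remaining pairs. This proves the first claim.

Now let $\bd\in F^\bc$. Put $m=n-1$ in type $\tt D$ and $m=n$ otherwise. By \eqref{Eq:DO}, $d_{i,k}=d_{i,m}+d_{1,k}-d_{1,m}$ for $i\leq k\leq m$. So for any constant $\kappa$, the numbers $x_i:=d_{i,m}+\kappa$ and $y_{k+1}:=d_{1,m}-d_{1,k}+\kappa$ satisfy the first formula in \eqref{Eq:xy}. Put $y_1:=x_1$. We choose $\kappa$ so that the other formulae hold.
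\begin{enumerate}
\item[-] Type $\tt A$: take $\kappa=0$ and $x_{n+1}:=y_{n+1}$.
\item[-] Type $\tt B$: take $\kappa=0$. Then $d_{\ve_i}=x_i$, and (PA) gives $d_{\ve_i+\ve_j}=x_i+x_j$.
\item[-] Type $\tt C$: take $\kappa=-d_{n,n}/2$, so that $d_{\ve_i+\ve_n}=x_i+x_n$ for all $i\leq n$. If $n\notin J$, then (PA) gives $d_{\ve_i+\ve_j}=(x_i-y_n)+(x_j+x_n)$ for $i<n$ and $j\leq n$, and the case $j=n$ shows that $y_n=x_n$. If $n\in J$, then \eqref{Eq:Extra} gives first $d_{2\ve_i}=2x_i$ and then $d_{\ve_i+\ve_j}=x_i+x_j$.
\item[-] Type $\tt D$: since $n\notin J$, we have $d_{\ve_i+\ve_j}=d_{\ve_i-\ve_n}+d_{\ve_j+\ve_n}$ for distinct $i,j<n$. By symmetry, $d_{\ve_j+\ve_n}-d_{\ve_j-\ve_n}$ is independent of $j$. Call it $2\kappa$ and put $x_n:=\kappa$.
\end{enumerate}
Now (PA) says that $x_j\geq y_j$, with equality for $j\notin J$. Hence $\bd$ is adapted to $\bc'=\{c\in\bc\mid x_{c+1}>y_{c+1}\}$. Finally, the inequalities for pairs glued at an element of $J$ are strict at the $\bc$-adapted points of $F^\bc$. They are therefore strict on all of $\relint(F^\bc)$.
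\end{proof}

\subsection{Main results}

Enlarge $I$ to an ordered set $\wt I$ by inserting a new index $j'$ between $j-1$ and $j$ for each $j\in J$. For $j\in I\setminus J$ we put $j':=j$. The construction of Section~\ref{Sec:Classical}, applied to $\wt I$, gives a space $\wt E\supseteq E$ and a Lie algebra $\wt\g\supseteq\g$ of the same type and of rank $n+\#\bc$. The triangular decompositions are compatible.

Objects attached to $\wt\g$ carry a tilde. In particular $\wt G$ is the simply connected group, $\wt B$ its Borel subgroup and $\wt\fb=\wt\h\oplus\wt\n_+$. For a Weyl group element $w$ with representative $\dot w\in\wt G$, the Demazure module is $\wt V_w(\nu)=U(\wt\fb)\dot wv_\nu\subseteq\wt V(\nu)$. The Schubert variety $X_w(\nu)$ is the closure of $\wt B\cdot[\dot wv_\nu]$ in $\mathbb{P}(\wt V(\nu))$.

Define a monoid homomorphism $\Psi:\Lambda^+\to\wt\Lambda^+$ by
$$\Psi\Big(\sum_{i\in I}\lambda_i\ve_i\Big):=\sum_{i\in I}\lambda_i\ve_i+\sum_{j\in J}\lambda_j\ve_{j'}.$$
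It sends fundamental weights to fundamental weights. To $\beta\in\Phi^+$ we attach a root $\psi(\beta)\in\wt\Phi^+$ and a root vector $\wt f_\beta$ of weight $-\psi(\beta)$:
\begin{equation}\label{Eq:Table}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccc}
\beta&\ve_i-\ve_j&\ve_i+\ve_j&\ve_i\\ \hline
f_\beta&u_ju_{-i}&u_{-i}u_{-j}&u_0u_{-i}\\
\psi(\beta)&\ve_i-\ve_{j'}&\ve_i+\ve_j&\ve_i\\
\wt f_\beta&u_{j'}u_{-i}&u_{-i}u_{-j}&u_0u_{-i}
\end{array}
\end{equation}
Let $\wt\n_-^\bc$ be the span of the $\wt f_\beta$.

\begin{theorem}\label{Thm:Main}
Let $\bd\in\relint(F^\bc)$, satisfying \eqref{Eq:Extra} in the exceptional case, or more generally let $\bd$ be $\bc$-adapted.
\begin{enumerate}
\item There is a Weyl group element $w=w_\bc$ of $\wt\g$ with $\{\gamma\in\wt\Phi^+\mid w\gamma<0\}=\psi(\Phi^+)$.
\item The map $\sigma_\bd:\n_-^\bd\to\wt\n_-^\bc$, $f_\beta^\bd\mapsto\wt f_\beta$, is an isomorphism of Lie algebras.
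\item Let $\n_-^\bd$ act on Demazure modules through $\Ad(\dot w)\circ\sigma_\bd:\n_-^\bd\to\wt\fb$. For every $\lambda\in\Lambda^+$ there is an isomorphism of $U(\n_-^\bd)$-modules
$$V^\bd(\lambda)\cong\wt V_w(\Psi(\lambda)),\qquad v_\lambda^\bd\mapsto\dot wv_{\Psi(\lambda)}.$$
\end{enumerate}
\end{theorem}

An element is determined by its inversion set, so $w$ is the element used in \cite{EFFS24}. The module structure is also defined in the same way as there.

\begin{remark}\label{Rem:Literal}
As stated, \cite[Theorem~3.3]{EFFS24} asks only for \emph{some} $U(\n_-^\bd)$-module structure on $\wt V_w(\Psi(\lambda))$ for which the two modules are isomorphic. This follows even when \eqref{Eq:Extra} fails. Indeed, Theorem~\ref{Thm:Main} for any one $\bc$-adapted vector gives $\dim\wt V_w(\Psi(\lambda))=\dim V(\lambda)$, so the structure of $V^\bd(\lambda)$ can be transported.
\end{remark}

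\begin{corollary}\label{Cor:Schubert}
For $\bd$ as in Theorem~\ref{Thm:Main}, $\mathcal{F}^\bd(\lambda)\cong X_w(\Psi(\lambda))$. For any $\bd\in F^\bc$, satisfying \eqref{Eq:Extra} in the exceptional case, $\mathcal{F}^\bd(\lambda)$ is a Schubert variety. In particular it is normal and Cohen--Macaulay, with rational singularities.
\end{corollary}

\section{Leading terms}\label{Sec:Reduction}

By Lemma~\ref{Lem:Cone}, we may assume that $\bd$ is $\bc$-adapted. We fix numbers $x_j,y_j$ as in \eqref{Eq:xy}, and write $\wt v_\lambda:=v_{\Psi(\lambda)}$.

\subsection{Weyl group element}

Define $\eta\in\wt\h$ by
$$\ve_j(\eta)=j-2n\quad(j\in I\setminus J),\qquad\ve_j(\eta)=-j-2n,\quad\ve_{j'}(\eta)=5n-j\quad(j\in J).$$
No root vanishes on $\eta$. For $p<q$ in $\wt I$, the root $\ve_p-\ve_q$ is negative on $\eta$ exactly when $p\in I$ and $q\notin J$. The roots $\ve_p+\ve_q$ and $\ve_p$ are negative on $\eta$ exactly when their indices lie in $I$. So the positive roots that are negative on $\eta$ are those in $\psi(\Phi^+)$. The element $w$ for which $w\eta$ is dominant therefore satisfies Theorem~\ref{Thm:Main}(1).

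It follows that $\Ad(\dot w^{-1})\wt\fb$ is the direct sum of $\wt\n_-^\bc$ and a subalgebra of $\wt\fb$. By the PBW theorem,
\begin{equation}\label{Eq:D}
D(\lambda):=U(\wt\n_-^\bc)\wt v_\lambda=\dot w^{-1}\wt V_w(\Psi(\lambda)).
\end{equation}

\subsection{A conjugated embedding}

Define $h\in\wt\h$ by $\ve_j(h)=-x_j$ and $\ve_{j'}(h)=-y_j$ for $j\in I$. We grade $\wt\g$ by the eigenvalues of $\mathrm{ad}\,h$, and $\wt V(\nu)$ by those of $h-\nu(h)$. By \eqref{Eq:xy}, $\wt f_\beta$ is homogeneous of degree $d_\beta$.

For $j\in J$, the group $\mathrm{SL}_2$ attached to the simple root $\ve_{j'}-\ve_j$ contains the element given by $u_j\mapsto u_{j'}$ and $u_{j'}\mapsto u_{j'}-u_j$. On the dual plane it sends $u_{-j}$ to $u_{-j}+u_{-j'}$. Let $g\in\wt G$ be the product of these commuting elements. Then
$$gu_j=u_{j'},\qquad gu_0=u_0,\qquad gu_{-j}=\begin{cases}u_{-j}+u_{-j'}&\text{if }j\in J,\\ u_{-j}&\text{if }j\notin J.\end{cases}$$
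For $j\in J$, the eigenvalues of $h$ on $u_{-j}$ and $u_{-j'}$ are $x_j>y_j$. Since $\Ad(g)(ab)=(ga)(gb)$, the table \eqref{Eq:Table} gives
\begin{equation}\label{Eq:Key}
\Ad(g)f_\beta=\wt f_\beta+(\text{terms of degree}<d_\beta).
\end{equation}

Apply $\Ad(g)$ to a relation $[f_\alpha,f_\beta]=c\,f_{\alpha+\beta}$ and compare the components of degree $d_\alpha+d_\beta$. We find that $[\wt f_\alpha,\wt f_\beta]=c\,\wt f_{\alpha+\beta}$ if \eqref{Eq:Sub} is an equality, and that $[\wt f_\alpha,\wt f_\beta]=0$ in all other cases. This proves Theorem~\ref{Thm:Main}(2).

\subsection{The module map}

For a subspace $S$ of a finite-dimensional $\mathbb{R}$-graded space, let $\init S$ be the span of the top-degree components of its elements. This is the associated graded space of $S$ for the filtration by degree, so $\dim\init S=\dim S$. The operation preserves inclusions and fixes graded subspaces. Moreover $\init(S\otimes S')=\init S\otimes\init S'$, because the right side lies in the left and the dimensions agree.

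The vector $\wt v_\lambda$ is a highest weight vector of weight $\lambda$ for $\g$, so $U(\g)\wt v_\lambda\cong V(\lambda)$. It is fixed by $g$, since $\Psi(\lambda)$ is orthogonal to the roots $\ve_{j'}-\ve_j$. Put
$$M(\lambda):=g\,U(\g)\wt v_\lambda=U(\Ad(g)\g)\,\wt v_\lambda.$$

\begin{proposition}\label{Prop:Map}
There is a surjection $\vp_\lambda:V^\bd(\lambda)\to D(\lambda)$, compatible with $\sigma_\bd$, which sends $v_\lambda^\bd$ to $\wt v_\lambda$. Moreover $D(\lambda)\subseteq\init M(\lambda)$, and equality holds if and only if $\vp_\lambda$ is bijective.
\end{proposition}

\begin{proof}
Consider the linear bijection $\iota:V(\lambda)\to M(\lambda)$ given by $zv_\lambda\mapsto gz\wt v_\lambda$ for $z\in U(\g)$. By \eqref{Eq:Key} and $g\wt v_\lambda=\wt v_\lambda$,
$$\iota(f_{\beta_1}\cdots f_{\beta_r}v_\lambda)=\wt f_{\beta_1}\cdots\wt f_{\beta_r}\wt v_\lambda+(\text{terms of degree}<d_{\beta_1}+\ldots+d_{\beta_r}).$$
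So $\iota$ maps $V(\lambda)_{\leq m}$ into degrees $\leq m$ and $V(\lambda)_{<m}$ into degrees $<m$. Taking components of degree $m$ defines a linear map $\vp_\lambda:V^\bd(\lambda)\to\init M(\lambda)$ with
$$\vp_\lambda(f^\bd_{\beta_1}\cdots f^\bd_{\beta_r}v^\bd_\lambda)=\wt f_{\beta_1}\cdots\wt f_{\beta_r}\wt v_\lambda.$$
This map is compatible with $\sigma_\bd$ and has image $D(\lambda)$. The last claim holds because $V^\bd(\lambda)$ and $\init M(\lambda)$ both have dimension $\dim V(\lambda)$.
\end{proof}

\subsection{Reduction to fundamental weights}

We use the following general theorem on Schubert varieties. It is the multigraded form of Ramanathan's theorem \cite{Ram87} that they are linearly defined; see also \cite[Section~3.5]{BK05}.

\begin{theorem}[{Kempf--Ramanathan \cite[Theorem~3]{KR87}}]\label{Thm:KR}
In the multihomogeneous coordinate ring $\bigoplus_{\nu\in\wt\Lambda^+}\wt V(\nu)^*$ of $\wt G/\wt B$, the ideal $\mathcal{I}_w$ of any Schubert variety $\overline{\wt B\dot w\wt B}/\wt B$ is generated by elements whose degrees are fundamental weights.
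\end{theorem}

Let $\nu=\nu_1+\ldots+\nu_r$ be a sum of fundamental weights, and regard $\wt V(\nu)$ as the Cartan component of $\bigotimes_i\wt V(\nu_i)$. Multiplication in the coordinate ring is dual to this inclusion, and the component of $\mathcal{I}_w$ of degree $\nu$ is the annihilator of $\wt V_w(\nu)$. By Theorem~\ref{Thm:KR}, this annihilator is spanned by products $p_1\cdots p_r$ with $p_i\in\wt V(\nu_i)^*$, in which some $p_i$ vanishes on $\wt V_w(\nu_i)$. Hence
\begin{equation}\label{Eq:Intersection}
\wt V(\nu)\cap\bigotimes_i\wt V_w(\nu_i)\subseteq\wt V_w(\nu).
\end{equation}

The remaining ingredient is proved in Section~\ref{Sec:Fund}.

\begin{proposition}\label{Prop:Fund}
For $1\leq k\leq n$, $\dim D(\varpi_k)\geq\dim V(\varpi_k)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}(3)]
By Propositions~\ref{Prop:Map} and~\ref{Prop:Fund}, $\init M(\varpi_k)=D(\varpi_k)$ for every $k$. Write $\lambda=\varpi_{k_1}+\ldots+\varpi_{k_r}$. The inclusion $\wt V(\Psi(\lambda))\subseteq\bigotimes_i\wt V(\Psi(\varpi_{k_i}))$ preserves degrees. The subspace $\bigotimes_iM(\varpi_{k_i})$ is stable under $\Ad(g)\g$ and contains $\wt v_\lambda$, so it contains $M(\lambda)$. Taking leading terms, we get
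$$\init M(\lambda)\subseteq\wt V(\Psi(\lambda))\cap\bigotimes_iD(\varpi_{k_i})\subseteq D(\lambda),$$
where the second inclusion is \eqref{Eq:Intersection} translated by $\dot w^{-1}$. By Proposition~\ref{Prop:Map}, $\vp_\lambda$ is bijective. By \eqref{Eq:D}, $\dot w\circ\vp_\lambda$ is the required isomorphism.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor:Schubert}]
The isomorphism carries $\exp(\n_-^\bd)\cdot[v_\lambda^\bd]$ onto $\dot w\exp(\wt\n_-^\bc)\cdot[\wt v_\lambda]$, which is the Schubert cell $\wt B\cdot[\dot w\wt v_\lambda]$. Taking closures gives the first claim. For the second, apply the first with the subset $\bc'$ from Lemma~\ref{Lem:Cone} in place of $\bc$. The listed properties hold for all Schubert varieties \cite[Chapter~3]{BK05}.
\end{proof}

\section{Dimension count for fundamental weights}\label{Sec:Fund}

We prove Proposition~\ref{Prop:Fund}. Fix $k$, and write $v:=\wt v_{\varpi_k}$ and $D:=D(\varpi_k)$. If $\varpi_k$ is not a spin weight, we realise $\wt V(\Psi(\varpi_k))$ in the exterior algebra of $\wt E$, with
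$$v=a\wedge u_1\wedge\ldots\wedge u_k,\qquad a:=\bigwedge_{j\in J,\ j\leq k}u_{j'}.$$

\subsection{Type \texorpdfstring{$\tt A$}{A}}

For $i\leq k<j$, the operator $\wt f_{\ve_i-\ve_j}$ replaces $u_i$ by $u_{j'}$. So $D$ contains the product of $a$ with any $k$ of the $n+1$ vectors $u_1,\ldots,u_k,u_{(k+1)'},\ldots,u_{(n+1)'}$. Hence $\dim D\geq\binom{n+1}{k}=\dim V(\varpi_k)$.

\subsection{Types \texorpdfstring{$\tt B$, $\tt C$ and $\tt D$}{B, C and D}}\label{Sec:BCD}

Let $Z\subseteq\wt E$ be spanned by
$$u_1,\ldots,u_k,\quad u_{(k+1)'},\ldots,u_{n'},\quad u_{-1},\ldots,u_{-n},$$
together with $u_0$ in type $\tt B$. Let $\fp\subseteq\wt\g$ be spanned by the products of two of these vectors. By \eqref{Eq:Action}, $\fp$ maps $\wt E$ into $Z$, so it is a subalgebra.

Each of these products that is a negative root vector is either some $\pm\wt f_\beta$, or is $\pm u_ju_{-i}$ with $i<j\leq k$. The latter kill $v$, because $\Psi(\varpi_k)$ is orthogonal to $\ve_i-\ve_j$. Thus $\fp$ has a basis in which every element lies in $\wt\n_-^\bc$ or preserves the line $\mathbb{C}v$. The PBW theorem gives
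$$U(\fp)v\subseteq D.$$

Put $J_k:=\{j\in J\mid j>k\}$ and $s:=\#J_k$. If $s=0$, then $Z=E$ and $\fp=\g$, so $D\supseteq U(\g)v\cong V(\varpi_k)$ and we are done. This covers all spin weights.

Suppose that $s>0$. Then $k\leq n-s$, and $k\leq n-s-2$ in type $\tt D$. Write $N=\dim E$ and $Z=R\oplus E'$, where $R$ has the basis $\{u_{j'},u_{-j}\mid j\in J_k\}$ and $E'$ is spanned by the remaining basis vectors. The space $R$ and the factors of $a$ are orthogonal to $Z$. The space $E'$ is non-degenerate of dimension $N-2s$, and its classical Lie algebra $\g'$ lies in $\fp$.

For $0\leq m\leq k$, let $P_m\subseteq\Lambda^mE'$ be the $\g'$-module generated by $u_1\wedge\ldots\wedge u_m$. By the bounds on $k$, it is all of $\Lambda^mE'$ in the orthogonal types, and the primitive part in type $\tt C$ \cite[Lectures~17 and~19]{FH91}. So
$$\dim P_m=\binom{N-2s}{m}-\delta\binom{N-2s}{m-2},$$
where $\delta=1$ in type $\tt C$ and $\delta=0$ otherwise.

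Choose $r\leq k$ distinct basis vectors $\rho_1,\ldots,\rho_r$ of $R$, and apply the elements $\rho_1u_{-k}$, $\rho_2u_{-(k-1)}$, \ldots, $\rho_ru_{-(k-r+1)}$ of $\fp$ to $v$. By \eqref{Eq:Action}, the result is
$$\pm\,a\wedge\rho_1\wedge\ldots\wedge\rho_r\wedge u_1\wedge\ldots\wedge u_{k-r}.$$
Since $\g'$ kills $a$ and $R$, the module $U(\fp)v$ contains $a\wedge\rho_1\wedge\ldots\wedge\rho_r\wedge P_{k-r}$. The subspaces obtained from different sets $\{\rho_1,\ldots,\rho_r\}$ form a direct sum. By Vandermonde's identity,
$$\dim D\geq\sum_{r=0}^k\binom{2s}{r}\dim P_{k-r}=\binom{N}{k}-\delta\binom{N}{k-2}=\dim V(\varpi_k).$$
This completes the proof of Proposition~\ref{Prop:Fund}, and hence of Theorem~\ref{Thm:Main}.\qed

\subsection{The exceptional case}

We finish by showing that \eqref{Eq:Extra} cannot be omitted. The same inequalities \eqref{Eq:Sub} are strict at every point of $\relint(F^\bc)$ and at every $\bc$-adapted point. Hence $\sigma_\bd$ is an isomorphism of Lie algebras on all of $\relint(F^\bc)$.

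\begin{proposition}\label{Prop:Necessary}
In the exceptional case, suppose that $\bd\in\relint(F^\bc)$ violates \eqref{Eq:Extra}. Then $V^\bd(\varpi_n)$ is not isomorphic to $\wt V_w(\Psi(\varpi_n))$ with the module structure of Theorem~\ref{Thm:Main}(3).
\end{proposition}

\begin{proof}
Let \eqref{Eq:Extra} fail for $i<j$. The monomials $f_{\ve_i+\ve_j}^2$ and $f_{2\ve_i}f_{2\ve_j}$ send $v_{\varpi_n}$ to non-zero vectors of the same extremal weight, which are therefore proportional. The two monomials have different degrees, so the one of larger degree, say $z$, kills $v_{\varpi_n}^\bd$.

The elements $f^\bd_{\ve_p+\ve_q}$ commute with $z$. They generate $V^\bd(\varpi_n)$ from $v^\bd_{\varpi_n}$, since the other root vectors kill $v^\bd_{\varpi_n}$. So $z$ acts by zero on $V^\bd(\varpi_n)$. On the other hand, $\wt f_\beta=f_\beta$ for the roots occurring in $z$, so $z$ does not kill the generator of $D(\varpi_n)\supseteq U(\g)\wt v_{\varpi_n}\cong V(\varpi_n)$.
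\end{proof}

Such vectors exist. In type $\tt C_2$ with $\bc=\{1\}$, condition (DO) is vacuous, and one may take $d_{2\ve_1}=3$ and all other degrees equal to $2$. Then $\mathcal{F}^\bd(\varpi_2)$ is a singular quadric in $\mathbb{P}^4$, whereas $X_w(\Psi(\varpi_2))$ is a smooth one.

\end{document}
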